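\documentclass{amsart}
\usepackage{mathtools,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\dimA}{\dim_{\mathcal A}}
\newcommand{\dimH}{\dim_{\mathcal H}}

\begin{document}

\title[Regular extremals for convolution]{Ahlfors--David regular extremals\\ for convolution bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $\alpha$-Frostman measure on $\R^d$ with Fourier decay $|\xi|^{-\beta/2}$, $\beta\le\alpha$, satisfies $L^p$--$L^q$ convolution bounds on a closed triangle $\Delta_{\alpha,\beta}$. Lee and Lee showed that this triangle is optimal, using measures that are nearly Ahlfors--David regular. We determine when exact regularity is possible. For $\beta<\alpha$, a regular extremal measure exists if and only if $\beta\ge\alpha-\lfloor\alpha\rfloor$; in particular, none exists on the line. More precisely, the least Assouad dimension of the support of an extremal measure is $\max\{\alpha,\lceil\alpha-\beta\rceil\}$. For $\beta=\alpha$ we prove a Strichartz--Littman theorem in every dimension $0<\alpha<d$: there is an $\alpha$-regular measure whose type set is exactly the closed triangle $\Delta_{\alpha,\alpha}$, and which has optimal $L^p$--$L^{p'}$ Sobolev smoothing for all $1<p<2$. The case $p=2$ is a question of Mitsis, which we do not settle.
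\end{abstract}

\maketitle

\section{Introduction}

Convolution with a probability measure $\mu$ on $\R^d$ is a contraction of each $L^p$, and it may also raise the exponent. The extent of this gain is recorded by the \emph{type set}
\[
\mathfrak T(\mu)=\{(1/p,1/q)\in[0,1]^2:\ \|\mu*f\|_q\lesssim\|f\|_p\}.
\]
This set is convex, lies in the region $p\le q$, and is invariant under the duality $(1/p,1/q)\mapsto(1/q',1/p')$. The model result goes back to Strichartz \cite{Str} and Littman \cite{Lit}.

\begin{thm}\label{sphere}
For $d\ge2$, the type set of surface measure on $\mathbb S^{d-1}$ is the closed triangle with vertices $(0,0)$, $(1,1)$, and $(\frac d{d+1},\frac1{d+1})$.
\end{thm}

\subsubsection*{Convolution with fractal measures}
Let $0<\beta\le\alpha<d$. Following \cite{LL}, we write $\mathcal P_{\alpha,\beta}(\R^d)$ for the compactly supported probability measures such that
\begin{equation}\label{class}
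\mu(B(x,\rho))\lesssim\rho^\alpha,\qquad |\widehat\mu(\xi)|\lesssim|\xi|^{-\beta/2}
\end{equation}
for all $x,\xi$ and $0<\rho<1$. Let $\Delta_{\alpha,\beta}$ be the closed triangle with vertices $(0,0)$, $(1,1)$, and
\[
C_{\alpha,\beta}=\Big(\frac{d-\alpha+\beta}{2(d-\alpha)+\beta},\ \frac{d-\alpha}{2(d-\alpha)+\beta}\Big).
\]
Sanghyuk Lee and Sungchul Lee \cite[Theorems 1.3 and 1.4]{LL} proved the following.

\begin{thm}\label{LLthm}
Every $\mu\in\mathcal P_{\alpha,\beta}(\R^d)$ satisfies $\Delta_{\alpha,\beta}\subset\mathfrak T(\mu)$. Equality holds for some such $\mu$ with $\dimH\supp\mu=\alpha$.
\end{thm}

The sphere has a further property, which is not part of \eqref{class}.

\begin{defn}
A measure $\mu$ is \emph{$\alpha$-AD regular} if $\mu(B(x,\rho))\sim\rho^\alpha$ for $x\in\supp\mu$ and $0<\rho<1$. The \emph{Assouad dimension} $\dimA X$ is the infimum of those $a$ for which every set $X\cap B(x,r)$ can be covered by $O((r/\rho)^a)$ balls of radius $\rho$, uniformly in $x$ and $0<\rho<r$. We call $\mu\in\mathcal P_{\alpha,\beta}(\R^d)$ \emph{extremal} if $\mathfrak T(\mu)=\Delta_{\alpha,\beta}$.
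\end{defn}

The support of an $\alpha$-AD regular measure has Assouad dimension $\alpha$. The constructions of \cite{LL} are only \emph{near} AD regular: the lower mass bounds lose a factor $\rho^\varepsilon$. This leaves a basic question. \emph{Can the optimal triangle be the type set of a measure that is exactly regular, as the sphere is?} The answer depends on whether $\beta<\alpha$ or $\beta=\alpha$.

\subsection{The case $\beta<\alpha$}
Here the loss in \cite{LL} can be unavoidable, and the obstruction is an integer.

\begin{thm}\label{main1}
Let $0<\beta<\alpha<d$ and $k=\lceil\alpha-\beta\rceil$.
\begin{enumerate}
\item[(i)] If $\mu\in\mathcal P_{\alpha,\beta}(\R^d)$ and $\dimA\supp\mu<k$, then the open edges of $\Delta_{\alpha,\beta}$ joining $C_{\alpha,\beta}$ to $(0,0)$ and to $(1,1)$ lie in the interior of $\mathfrak T(\mu)$.
\item[(ii)] There is an extremal $\mu\in\mathcal P_{\alpha,\beta}(\R^d)$ with
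\[
\dimH\supp\mu=\alpha,\qquad \dimA\supp\mu=\max\{\alpha,k\}.
\]
If $k\le\alpha$, it can be taken $\alpha$-AD regular.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Let $0<\beta<\alpha<d$. An $\alpha$-AD regular extremal measure in $\mathcal P_{\alpha,\beta}(\R^d)$ exists if and only if $\beta\ge\alpha-\lfloor\alpha\rfloor$.
\end{cor}

Thus on the line every regular measure in $\mathcal P_{\alpha,\beta}$, $\beta<\alpha$, satisfies more estimates than Theorem~\ref{LLthm} predicts.

The two parts of Theorem~\ref{main1} rest on the next two propositions. We write $P_j$, $j\ge0$, for the usual Littlewood--Paley operators, and put
\begin{equation}\label{p1}
\gamma=\alpha-\beta,\qquad \vartheta=\frac{\beta}{d-\gamma},\qquad \frac1{p_1}=\frac{1+\vartheta}2 .
\end{equation}
The point $(1/p_1,1/2)$ lies on the open edge from $C_{\alpha,\beta}$ to $(1,1)$.

\begin{prop}\label{gain}
Under the hypotheses of Theorem~\ref{main1}(i), there is $\varepsilon>0$ such that
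\[
\|P_j(\mu*\one_E)\|_2\lesssim2^{-\varepsilon j}|E|^{1/p_1}
\]
for all $j\ge0$ and all sets $E$ of finite measure.
\end{prop}

\begin{prop}\label{flat}
Let $0<\beta<\alpha<d$ and $k=\lceil\gamma\rceil$. There is $\mu\in\mathcal P_{\alpha,\beta}(\R^d)$ with $\dimH\supp\mu=\alpha$ and $\dimA\supp\mu\le\max\{\alpha,k\}$, which is $\alpha$-AD regular when $k\le\alpha$, and which has the following property. There are $\delta_i\to0$ and sets $A_i,B_i$ such that
\begin{equation}\label{test}
|A_i|\le\delta_i^{\,d-\alpha+\beta-o(1)},\quad |B_i|\ge\delta_i^{\,d-\alpha+o(1)},\quad \mu*\one_{A_i}\ge\delta_i^{\,\beta+o(1)}\ \text{on }B_i .
\end{equation}
\end{prop}

\subsection{The case $\beta=\alpha$}
The triangle $\Delta_{\alpha,\alpha}$ is the largest type set available to a measure whose support has dimension $\alpha$; see \cite[Lemma 2.2]{LL}. Mitsis \cite{Mit} asked for which $\alpha$ an $\alpha$-AD regular measure can have decay $|\xi|^{-\alpha/2}$; see also \cite{Mat,CS}. By Theorem~\ref{LLthm}, such a measure would attain the vertex $C_{\alpha,\alpha}$.

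Random constructions such as \cite{Blu,SS} give regular measures, but lose a logarithm or an $\varepsilon$ in the decay, and then Theorem~\ref{LLthm} misses the vertex. The measures of \cite{Chen,LL} have the endpoint decay but give up exact regularity. The recent deterministic Salem measures of \cite{LSX} also have an $\varepsilon$ loss in the decay. We show that the convolution estimates hold without the endpoint decay.

\begin{thm}\label{main2}
For every $d\ge1$ and $0<\alpha<d$ there is a compactly supported $\alpha$-AD regular probability measure $\mu$ on $\R^d$ with
\[
\mathfrak T(\mu)=\Delta_{\alpha,\alpha}.
\]
Moreover, for every $1<p<2$,
\begin{equation}\label{sob}
\|(1-\Delta)^{\sigma(p)/2}(\mu*f)\|_{p'}\lesssim_p\|f\|_p,\qquad \sigma(p)=\frac\alpha2-(2d-\alpha)\Big(\frac1p-\frac12\Big),
\end{equation}
and $\sigma(p)$ cannot be increased.
\end{thm}

For $\alpha=d-1$ these are the exponents of the sphere. We are not aware of an earlier regular example with $0<\alpha<1$. The theorem follows from a bound at each frequency.

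\begin{prop}\label{dyadic}
There is a compactly supported $\alpha$-AD regular probability measure $\mu$ such that $\|P_j(\mu*f)\|_{p'}\lesssim_p2^{-j\sigma(p)}\|f\|_p$ for all $1<p<2$ and $j\ge0$.
\end{prop}

\begin{rem}
Two points are left open. Estimate \eqref{sob} at $p=2$ is exactly the decay in Mitsis's question. We do not obtain it: for our measure we prove only $|\widehat\mu(\xi)|\lesssim|\xi|^{-\alpha/2}\sqrt{\log(2+|\xi|)}$. Also, Theorem~\ref{main1}(i) does not decide whether the vertex $C_{\alpha,\beta}$ itself is an interior point of $\mathfrak T(\mu)$.
\end{rem}

\subsubsection*{Novelty of this paper}
Proposition~\ref{gain} uses Shmerkin's inverse theorem \cite{Shm}, which builds on work of Hochman \cite{Hoc}. That regularity limits additive structure is a known principle; see \cite{DZ,RS}. What is added here is that the edges of $\Delta_{\alpha,\beta}$ can be saturated only by sets of one size, which leads to the threshold $\lceil\alpha-\beta\rceil$, together with a construction attaining that threshold. The construction is a variant of Bluhm's random translation model \cite{Blu}. The difference-set test and the Littlewood--Paley summation are those of \cite{LL}.

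The main idea in Theorem~\ref{main2} is that the logarithm in the Fourier decay matters only for test sets of nearly one critical size. On sets that small, the $L^2$ bound can be read from the autocorrelation of the kernel instead of its Fourier transform, and then no logarithm appears. Self-convolutions of random measures were estimated for other purposes in \cite{Kor,CS,SS}.

\subsubsection*{Organization}
Section~\ref{s2} deduces the theorems from the three propositions. Section~\ref{s3} sets up the random construction. Propositions~\ref{gain}, \ref{flat}, and \ref{dyadic} are proved in Sections~\ref{s4}, \ref{s5}, and \ref{s6}, respectively.

\subsection*{Notation}
We write $P_jf=\psi_j^\vee*f$, where $\psi_0$ is supported in $\{|\xi|\le2\}$, $\psi_j=\psi(2^{-j}\cdot)$ is supported in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$ for $j\ge1$, and $\sum_j\psi_j=1$. For a kernel $K$, $\|K\|_{p\to q}$ is the norm of $f\mapsto K*f$. Implicit constants may depend on the measure and on the exponents.

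\section{Sharpness of convolution bounds:\\ Proofs of Theorems \ref{main1} and \ref{main2}}\label{s2}

We start with two elementary lemmas.

\begin{lem}\label{interior}
Let $1<p<q<\infty$ and $\varepsilon>0$. Suppose that
\[
|\langle P_j(\mu*\one_E),\one_F\rangle|\lesssim2^{-\varepsilon j}|E|^{1/p}|F|^{1/q'}
\]
for all $j,E,F$. Then $(1/p,1/q)$ is an interior point of $\mathfrak T(\mu)$.
\end{lem}

\begin{proof}
By Young's inequality, the same bound holds at every pair $p\le q$ with $2^{dj}$ in place of $2^{-\varepsilon j}$. Taking geometric means, we get the bound with $2^{-\varepsilon j/2}$ at all points near $(1/p,1/q)$. Summation in $j$ gives restricted weak type estimates on an open set, and Marcinkiewicz interpolation gives strong type there.
\end{proof}

\begin{lem}\label{testlem}
Let $0<\beta\le\alpha<d$. If \eqref{test} holds, then $\mathfrak T(\mu)\subset\Delta_{\alpha,\beta}$.
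\end{lem}

\begin{proof}
Testing on $\one_{A_i}$ shows that each point of $\mathfrak T(\mu)$ satisfies
\[
\beta+\frac{d-\alpha}q\ge\frac{d-\alpha+\beta}p .
\]
Equality holds on the line through $C_{\alpha,\beta}$ and $(1,1)$. This inequality, its dual, and $p\le q$ define $\Delta_{\alpha,\beta}$.
\end{proof}

\subsection{The case $\beta<\alpha$: Proof of Theorem \ref{main1}}
In part (i), Proposition~\ref{gain} and Lemma~\ref{interior} show that $(1/p_1,1/2)$ is an interior point of $\mathfrak T(\mu)$. The points $C_{\alpha,\beta}$ and $(1,1)$ belong to $\mathfrak T(\mu)$ by Theorem~\ref{LLthm}. By convexity, the open edge between them is interior. Duality gives the other edge.

For (ii), take the measure of Proposition~\ref{flat}. It is extremal by Theorem~\ref{LLthm} and Lemma~\ref{testlem}. The Assouad dimension of its support is at least the Hausdorff dimension $\alpha$, and at least $k$ by (i). \qed

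\medskip
Corollary~\ref{cor} follows, since $k\le\alpha$ is equivalent to $\alpha-\beta\le\lfloor\alpha\rfloor$.

\subsection{The case $\beta=\alpha$: Proof of Theorem \ref{main2}}
Take the measure of Proposition~\ref{dyadic}, and let $\widetilde P_j=\sum_{|i-j|\le1}P_i$. Since $p<2<p'$, the Littlewood--Paley and Minkowski inequalities bound the left side of \eqref{sob} by a constant times
\[
\Big(\sum_j4^{j\sigma(p)}\|P_j(\mu*\widetilde P_jf)\|_{p'}^2\Big)^{1/2}
\lesssim\Big(\sum_j\|\widetilde P_jf\|_p^2\Big)^{1/2}\lesssim\|f\|_p .
\]
The function $\sigma$ vanishes at $p_0=(2d-\alpha)/d$, and $C_{\alpha,\alpha}=(1/p_0,1/p_0')$. Hence $\Delta_{\alpha,\alpha}\subset\mathfrak T(\mu)$.

By regularity, \eqref{test} holds with $\beta=\alpha$, with $A_i=B(0,2\delta_i)$, and with $B_i$ the $\delta_i$-neighborhood of $\supp\mu$. So Lemma~\ref{testlem} gives equality.

Finally, suppose that \eqref{sob} held at some $p$ with a larger order. Since $\sigma$ is affine in $1/p$, interpolation with Proposition~\ref{dyadic} would give $\|\psi_j^\vee*\mu\|_{p_0\to p_0'}\lesssim2^{-\varepsilon j}$. Then $C_{\alpha,\alpha}$ would be an interior point of $\mathfrak T(\mu)$ by Lemma~\ref{interior}, which is false. \qed

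\section{Basic Construction and Preliminary Tools}\label{s3}

One construction serves for both Propositions~\ref{flat} and \ref{dyadic}. It is a Cantor construction with bounded branching in which the pieces are translated at random. At certain levels the pieces fill out a $k$-dimensional cube, and these are then translated together.

\subsection{Setup}
Fix an integer $g$ so large that $g^d\ge b^\alpha$, where $b=4g$, and put
\[
G=\{0,2,\dots,2g-2\}.
\]
Let $1\le k\le d$, and let integers $s_i<u_i\le t_i<s_{i+1}$ be given, with $s_1\ge1$. We call $(s_i,t_i]$ a \emph{block}, and we call the levels $n\in(s_i,u_i]$ \emph{flat}. We also allow there to be no blocks, in which case we set $k=0$.

\subsubsection*{Digits}
At each level we choose a digit set $\mathcal D_n$ from a small and a large option:
\[
\begin{array}{lll}
n\text{ not flat:}&\{0\}\quad\text{or}&G^d;\\[2pt]
n\text{ flat:}&\{0,\dots,b-1\}^k\times\{0\}\quad\text{or}&\{0,\dots,b-1\}^k\times G^{d-k}.
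\end{array}
\]
Let $\mathcal T_n=\prod_{l\le n}\mathcal D_l$ and $N_n=\#\mathcal T_n$, with $N_0=1$. We take the large option at level $n$ exactly when $N_{n-1}<b^{(n-1)\alpha}$.

The large option has at least $b^\alpha$ elements. Hence, by induction,
\begin{equation}\label{Nlow}
N_n\ge b^{(n-1)\alpha}.
\end{equation}
Let $l\le n$ be the last level at which the large option was taken, or $l=0$ if there is none. Let $F(l,n)$ be the number of flat levels in $(l,n]$. Then
\begin{equation}\label{Nup}
N_n\le b^{\,d+l\alpha+kF(l,n)}.
\end{equation}
In particular, $N_n\sim b^{n\alpha}$ if $k\le\alpha$. In all cases,
\begin{equation}\label{ratio}
N_{n}/N_{n'}\lesssim b^{(n-n')\max\{\alpha,k\}},\qquad n'\le n.
\end{equation}
Indeed, if $l\le n'$, the ratio is at most $b^{k(n-n')}$. Otherwise we use \eqref{Nlow} and \eqref{Nup}.

\subsubsection*{Classes}
If $n\in(s_i,t_i]$, call two words in $\mathcal T_n$ \emph{equivalent} when they differ only in the first $k$ coordinates of the digits at the flat levels of this block. If $n$ lies in no block, equivalence means equality. Prefixes of equivalent words are equivalent. Write $[w]$ for the class of $w$, and $M_n$ for the number of classes in $\mathcal T_n$. All classes at one level have the same size.

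\subsubsection*{The measure}
Fix a smooth probability density $\varphi$ supported in $[-\frac1{20},\frac1{20}]^d$. Attach to each class $c$, at each level, an independent random vector $\omega_c$ with density $\varphi$. For $w\in\mathcal T_n$ set
\[
x(w)=\sum_{l=1}^nb^{-l}\big(w_l+\omega_{[w|_l]}\big),\qquad y(w)=x(w)-b^{-n}\omega_{[w]} .
\]
Define $x(\mathbf w)$ for an infinite word by the same series. Then
\begin{equation}\label{tail}
|x(\mathbf w)-x(\mathbf w|_n)|_\infty\le2b^{-n}.
\end{equation}
Let $\mu$ be the image under $x$ of the uniform product measure on $\prod_n\mathcal D_n$, and let $\mu_n=N_n^{-1}\sum_{w\in\mathcal T_n}\delta_{x(w)}$.

\subsection{Regularity}

\begin{lem}\label{sep}
For every realization and all distinct $w,w'\in\mathcal T_n$, we have $|x(w)-x(w')|_\infty\ge b^{-n}/2$.
\end{lem}

\begin{proof}
In any coordinate, the terms of level greater than $l$ contribute at most $\frac{31}{30}b^{-l}$ to $x(w)-x(w')$. Suppose that, in some coordinate, the terms of level less than $l$ agree and the digits at level $l$ differ by at least $2$. Then the difference in this coordinate is at least
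\begin{equation}\label{gap}
\big(2-\tfrac1{10}-\tfrac{31}{30}\big)b^{-l}\ge b^{-l}/2 .
\end{equation}

Let $j$ be the first level with $w_j\ne w'_j$. If $j$ is not flat, \eqref{gap} applies with $l=j$. So let $j\in(s_i,u_i]$, and put $n'=\min\{n,u_i\}$. If the last $d-k$ coordinates of the digits differ at some level in $[j,n']$, let $l$ be the first such level. The prefixes of length $l-1$ are equivalent, so \eqref{gap} applies again.

Otherwise $w|_{n'}$ and $w'|_{n'}$ are equivalent, and $x(w|_{n'})-x(w'|_{n'})$ is a nonzero element of $b^{-n'}\Z^d$. If $n=n'$, we are done. If $n>n'$, level $n'+1$ is not flat, so its digits lie in $[0,b/2-2]^d$. The remaining terms then contribute at most $(\frac b2-2+\frac1{10}+\frac{31}{30})b^{-n'-1}\le b^{-n'}/2$.
\end{proof}

The points $y(w)$, $w\in\mathcal T_n$, are therefore $\frac25b^{-n}$-separated as well.

\begin{cor}\label{reg}
For every realization, $\mu$ is $\alpha$-Frostman and $\dimA\supp\mu\le\max\{\alpha,k\}$. If $k\le\alpha$, then $\mu$ is $\alpha$-AD regular. Also, $\mu_n(B(x,\rho))\lesssim\rho^\alpha$ for $\rho\ge b^{-n-1}$, uniformly in $n$.
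\end{cor}

\begin{proof}
By \eqref{tail} and Lemma~\ref{sep}, a ball of radius $b^{-l}$ meets the images of $O(1)$ cylinders of level $l$. Each has mass $1/N_l$ and diameter $O(b^{-l})$. The same is true for $\mu_n$ when $l\le n$. Now use \eqref{Nlow}, \eqref{ratio}, and the fact that $N_l\sim b^{l\alpha}$ when $k\le\alpha$.
\end{proof}

\subsection{Probabilistic Fourier decay}
Let $\varphi_n=b^{nd}\varphi(b^n\cdot)$, and let $\upsilon_n$ be the uniform measure on $b^{-n}\mathcal D_n$. Let $\tau_n$ be the infinite convolution of the probability measures $\upsilon_l*\varphi_l$, $l>n$. Put
\[
\nu_n=\mu_n-\mu_{n-1}*\upsilon_n*\varphi_n=\frac1{N_n}\sum_{w\in\mathcal T_n}\big(\delta_{x(w)}-\varphi_n(\cdot-y(w))\big).
\]
Then $\nu_n*\tau_n=\mu_n*\tau_n-\mu_{n-1}*\tau_{n-1}$, and $\mu_n*\tau_n\to\mu$ weakly. Thus
\begin{equation}\label{tele}
\mu=\tau_0+\sum_{n\ge1}\nu_n*\tau_n,\qquad \tau_0\in C_c^\infty(\R^d).
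\end{equation}
Let $\mathcal F_n$ be the $\sigma$-algebra generated by the $\omega_c$ of level at most $n$.

\begin{lem}\label{fourier}
Almost surely, for every $A>0$, all $n$, and all $\xi$,
\[
|\widehat{\nu_n}(\xi)\widehat{\varphi_{n+1}}(\xi)|\lesssim_A\sqrt{n/M_n}\,(1+b^{-n}|\xi|)^{-A}.
\]
\end{lem}

\begin{proof}
Given $\mathcal F_{n-1}$, the number $\widehat{\nu_n}(\xi)$ is a sum of $M_n$ independent centered terms, one for each class, each of modulus at most $2/M_n$. By Hoeffding's inequality \cite{Hoe},
\[
\mathbb P\big(|\widehat{\nu_n}(\xi)|>C\sqrt{n/M_n}\big)\le4e^{-cC^2n}.
\]
The function $\widehat{\nu_n}$ is $O(1)$-Lipschitz, and $M_n\le b^{nd}$. Apply the bound, with $C$ large, on a $b^{-nd}$-net of $\{|\xi|\le b^{2n}\}$. By the Borel--Cantelli lemma, almost surely $|\widehat{\nu_n}|\lesssim\sqrt{n/M_n}$ on this ball for all $n$. Outside the ball, use $|\widehat{\nu_n}|\le2$ and $|\widehat{\varphi_{n+1}}(\xi)|\lesssim_Ab^{-nd}(1+b^{-n}|\xi|)^{-A}$.
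\end{proof}

Since $|\widehat{\tau_n}|\le|\widehat{\varphi_{n+1}}|$, we obtain almost surely
\begin{equation}\label{decay}
|\widehat\mu(\xi)|\lesssim_A(1+|\xi|)^{-A}+\sum_{n\ge1}\sqrt{n/M_n}\,(1+b^{-n}|\xi|)^{-A}.
\end{equation}

\section{Convolution: improvement on the edges}\label{s4}

In this section we prove Proposition~\ref{gain}. After a translation and a dyadic dilation we may assume that $X=\supp\mu\subset[0,1/2]^d$.

\subsection{Flattening}
A \emph{$2^{-m}$-measure} is a probability measure on $2^{-m}\Z^d\cap[0,1)^d$. We use the following part of \cite[Theorem 1.2]{Shm}, with $q=2$.

\begin{thm}[Shmerkin]\label{inv}
For every $\delta>0$ and every sufficiently large integer $L$ there is $\varepsilon>0$ such that the following holds for $m=SL$ with $S$ sufficiently large. Let $\rho,\nu$ be $2^{-m}$-measures with $\|\rho*\nu\|_{\ell^2}\ge2^{-\varepsilon m}\|\rho\|_{\ell^2}$. Then there are nonempty sets $A\subset\supp\rho$ and $B\subset\supp\nu$ with $\nu(B)\ge2^{-\delta m}$, and integers $k_0,\dots,k_{S-1}\in[0,d]$, such that for each dyadic cube $I$ of side $2^{-sL}$, $0\le s<S$:
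\begin{enumerate}
\item[(a)] if $I$ meets $A$, then at least $2^{(k_s-\delta)L}$ of its dyadic subcubes of side $2^{-(s+1)L}$ meet $A$;
\item[(b)] if $I$ meets $B$, then all its dyadic subcubes of side $2^{-(s+1)L}$ that meet $B$ also meet one affine $k_s$-plane.
\end{enumerate}
\end{thm}

Let $\mu^{(m)}(z)=\mu(z+[0,2^{-m})^d)$ for $z\in2^{-m}\Z^d$. The Frostman condition gives $\|\mu^{(m)}\|_{\ell^2}^2\lesssim2^{-m\alpha}$.

\begin{lem}\label{flatten}
For each $\eta>0$ there are $L$ and $\varepsilon>0$ such that the following holds for all large multiples $m$ of $L$. If $\nu$ is a $2^{-m}$-measure with $\|\nu\|_{\ell^\infty}\le2^{-(k-1+\eta)m}$, then
\[
\|\mu^{(m)}*\nu\|_{\ell^2}\lesssim2^{-(\alpha/2+\varepsilon)m}.
\]
\end{lem}

\begin{proof}
Choose $\dimA X<a<k$ and $0<\delta<\min\{\eta,k-a\}/2$. Take $L$ large, and $\varepsilon$ as in Theorem~\ref{inv}. It suffices to show that the hypothesis of that theorem fails for $\rho=\mu^{(m)}$.

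Suppose that it holds. By (a), $2^{(k_s-\delta)L}\le C_X2^{aL}$. For large $L$ this gives $k_s<k$, that is, $k_s\le k-1$. By (b), $\#B\le(C_d2^{(k-1)L})^S$. Hence
\[
2^{-\delta m}\le\nu(B)\le C_d^{m/L}\,2^{-\eta m},
\]
which is false for large $L$.
\end{proof}

\subsection{Proof of Proposition \ref{gain}}
Let $R=2^j$ and $K=\psi_j^\vee*\mu$. By Young's inequality we may assume that $j$ is large. From \eqref{class} we have $\|\widehat K\|_\infty\lesssim R^{-\beta/2}$, $\|K\|_1\lesssim1$, and $\|K\|_\infty\lesssim R^{d-\alpha}$. Therefore
\begin{equation}\label{two}
\|K*\one_E\|_2\lesssim R^{-\beta/2}|E|^{1/2},\qquad \|K*\one_E\|_2\lesssim R^{(d-\alpha)/2}|E| .
\end{equation}
With $\vartheta$ as in \eqref{p1}, the geometric mean of these bounds with weights $1-\vartheta$ and $\vartheta$ is $|E|^{1/p_1}$. The two bounds agree when $|E|=R^{\gamma-d}$.

Put $\eta=(\gamma-k+1)/4>0$. If $|E|<R^{\gamma-d-\eta}$, the second bound in \eqref{two} is at most $R^{-\eta/p_1'}|E|^{1/p_1}$, because $(d-\gamma)/p_1'=(d-\alpha)/2$. So we may assume that $|E|\ge R^{\gamma-d-\eta}$. It is now enough to improve the second bound in \eqref{two} by a power of $R$.

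Let $L,\varepsilon$ be given by Lemma~\ref{flatten}, and let $m$ be the least multiple of $L$ with $m\ge j$. Put $\chi=2^{md}\one_{[0,2^{-m})^d}$. The function $|\psi_j^\vee|$ is dominated by a combination of translates of $\chi$ whose coefficients have bounded sum. Let $E_Q=E\cap Q$, where $Q$ runs over the unit lattice cubes. The functions $\chi*\mu*\one_{E_Q}$ have boundedly overlapping supports, so
\begin{equation}\label{cubes}
\|K*\one_E\|_2^2\lesssim\|\chi*\mu*\one_E\|_2^2\lesssim\sum_Q\|\chi*\mu*\one_{E_Q}\|_2^2 .
\end{equation}

Each term is $O(R^{d-\alpha}|E_Q|^2)$. Thus the cubes with $|E_Q|<R^{\gamma-d-2\eta}$ contribute at most a constant times
\[
R^{d-\alpha}R^{\gamma-d-2\eta}|E|\le R^{d-\alpha-\eta}|E|^2 .
\]
For any other cube, translate so that $Q=[0,1)^d$, and define
\[
\nu(z)=|E_Q\cap(z+[0,2^{-m})^d)|/|E_Q| .
\]
Then $\|\nu\|_{\ell^\infty}\lesssim R^{-\gamma+2\eta}=R^{-(k-1+2\eta)}$, so Lemma~\ref{flatten} applies for large $j$. The value of $\chi*\mu*\one_{E_Q}$ at $x$ is at most $2^{md}|E_Q|$ times the sum of $\mu^{(m)}*\nu$ over the lattice points $z$ with $|z-x|_\infty\le3\cdot2^{-m}$. Hence
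\[
\|\chi*\mu*\one_{E_Q}\|_2^2\lesssim2^{md}|E_Q|^2\|\mu^{(m)}*\nu\|_{\ell^2}^2\lesssim R^{d-\alpha-2\varepsilon}|E_Q|^2 .
\]
Inserting these bounds in \eqref{cubes} gives $\|K*\one_E\|_2\lesssim R^{(d-\alpha)/2-\varepsilon_1}|E|$, where $\varepsilon_1=\min\{\varepsilon,\eta/2\}$. Its geometric mean with the first bound in \eqref{two} is $R^{-\vartheta\varepsilon_1}|E|^{1/p_1}$. \qed

\section{Convolution: extremal measures for $\beta<\alpha$}\label{s5}

We prove Proposition~\ref{flat}, using the construction of Section~\ref{s3} with $k=\lceil\gamma\rceil$.

\subsection{Parameters}
Write $\ell_i=u_i-s_i$. If $k\le\alpha$, we take
\[
\ell_i=\lfloor\gamma t_i/k-\log_bt_i\rfloor,\qquad s_i=t_i-\ell_i .
\]
If $k>\alpha$, we take
\[
s_i=\lceil(\beta t_i+\log_bt_i)/\alpha\rceil,\qquad \ell_i=\lfloor\alpha(t_i-s_i)/k\rfloor .
\]
In both cases $u_i\le t_i$, and $s_i\to\infty$ as $t_i\to\infty$. Let $t_i$ increase so fast that $\ell_i\ge1$, $s_i>t_{i-1}$, and $t_{i-1}/t_i\to0$.

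\begin{lem}\label{counts}
We have $M_n\gtrsim n\,b^{n\beta}$ for all $n$. Moreover,
\[
k\ell_i=(\gamma+o(1))t_i,\qquad N_{t_i}=b^{(\alpha+o(1))t_i},\qquad M_{t_i}=b^{(\beta+o(1))t_i}.
\]
\end{lem}

\begin{proof}
Outside the blocks, $M_n=N_n\gtrsim b^{n\alpha}\gtrsim nb^{n\beta}$. Let $n\in(s_i,t_i]$. If $k\le\alpha$, then $M_n=N_nb^{-k(n-s_i)}$. Since $k\ge\gamma$,
\[
k(n-s_i)-\gamma n\le k\ell_i-\gamma t_i\le-\log_bt_i ,
\]
and \eqref{Nlow} gives $M_n\gtrsim t_ib^{n\beta}$. If $k>\alpha$, then $M_n\ge N_{s_i}\gtrsim b^{s_i\alpha}\ge t_ib^{t_i\beta}$.

The formula for $k\ell_i$ is immediate, and so is the formula for $N_{t_i}$ when $k\le\alpha$. When $k>\alpha$, for every $l\le t_i$ we have
\[
l\alpha+kF(l,t_i)\le kt_{i-1}+\max\{s_i\alpha+k\ell_i,\ t_i\alpha\}=(\alpha+o(1))t_i ,
\]
so \eqref{Nlow} and \eqref{Nup} give the formula. Finally, $M_{t_i}=N_{t_i}b^{-k\ell_i}$.
\end{proof}

\subsection{Completion of the proof of Proposition \ref{flat}}
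By Lemma~\ref{counts} and \eqref{decay} with $A>d$, some realization satisfies $|\widehat\mu(\xi)|\lesssim|\xi|^{-\beta/2}$. Fix it. Corollary~\ref{reg} gives the Frostman condition, the bound on the Assouad dimension, and the regularity when $k\le\alpha$.

Put $\delta_i=b^{-t_i}$. The support is covered by $N_{t_i}=\delta_i^{-\alpha-o(1)}$ balls of radius $O(\delta_i)$. With the Frostman condition, this gives $\dimH\supp\mu=\alpha$.

It remains to check \eqref{test}. Let
\[
H_i=b^{-u_i}\{0,\dots,b^{\ell_i}-1\}^k\times\{0\}.
\]
As $w$ runs over one class in $\mathcal T_{t_i}$, the points $x(w)$ form a translate of $H_i$. Define
\[
A_i=H_i-H_i+[-3\delta_i,3\delta_i]^d,\qquad B_i=\bigcup_{w\in\mathcal T_{t_i}}\big(x(w)+[-\delta_i,\delta_i]^d\big).
\]
Then $|A_i|\lesssim b^{k\ell_i}\delta_i^d$, and $|B_i|\gtrsim N_{t_i}\delta_i^d$ by Lemma~\ref{sep}. Suppose that $|z-x(w)|_\infty\le\delta_i$ with $w\in\mathcal T_{t_i}$. By \eqref{tail}, $z-x(\mathbf w')\in A_i$ whenever $\mathbf w'|_{t_i}\in[w]$. These infinite words have total mass $1/M_{t_i}$. Hence $\mu*\one_{A_i}\ge1/M_{t_i}$ on $B_i$, and Lemma~\ref{counts} gives \eqref{test}. \qed

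\section{Convolution: the endpoint for $\beta=\alpha$}\label{s6}

We prove Proposition~\ref{dyadic}, using the construction with no blocks. Each class is then a single word, $M_n=N_n\sim b^{n\alpha}$, and $\mu$ is $\alpha$-AD regular by Corollary~\ref{reg}.

Write $R=b^n$, $N=N_n$, and
\[
D_n=\nu_n*\varphi_{n+1}=\frac1N\sum_{w\in\mathcal T_n}Y_w,\qquad Y_w=\big(\delta_{x(w)}-\varphi_n(\cdot-y(w))\big)*\varphi_{n+1}.
\]
The function $Y_w$ is real and is supported in $y(w)+[-1/R,1/R]^d$. It satisfies $\|Y_w\|_1\le2$, $\|Y_w\|_\infty\lesssim R^d$, and $\|\nabla Y_w\|_\infty\lesssim R^{d+1}$. Given $\mathcal F_{n-1}$, the $Y_w$ are independent and have mean zero. By the separation of the $y(w)$ and Lemma~\ref{fourier}, almost surely
\begin{equation}\label{Dbounds}
\|D_n\|_\infty\lesssim R^{d-\alpha},\qquad \|\widehat{D_n}\|_\infty\lesssim\sqrt n\,R^{-\alpha/2}.
\end{equation}

\subsection{An $L^2$ bound on small sets}
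We need a standard form of Hoeffding's inequality for sums over pairs.

\begin{lem}\label{pairs}
Let $(Z_v)$ be independent random vectors. Let $\mathcal E$ be a finite set of pairs $(v,v')$, $v\ne v'$, such that each index occurs in at most $D$ pairs. For each pair let $U_{v,v'}$ be a real function of $(Z_v,Z_{v'})$ with $|U_{v,v'}|\le B$. Then, for $t\ge1$,
\[
\mathbb P\Big(\Big|\sum_{\mathcal E}(U_{v,v'}-\mathbb EU_{v,v'})\Big|>C_DB\sqrt{t\,\#\mathcal E}\Big)\le C_De^{-t}.
\]
\end{lem}

\begin{proof}
A greedy coloring splits $\mathcal E$ into at most $2D-1$ families of disjoint pairs. The terms in one family are independent, so Hoeffding's inequality applies to each family.
\end{proof}

The next lemma removes the factor $\sqrt n$ from \eqref{Dbounds} on small sets. It is essential that the range extends a fixed power beyond $|E|=R^{\alpha/2-d}$.

\begin{lem}\label{small}
There is $\varepsilon_0>0$ such that, almost surely,
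\[
\|D_n*\one_E\|_2\lesssim R^{-\alpha/2}|E|^{1/2}\qquad\text{whenever }|E|\le R^{\alpha/2-d+\varepsilon_0},
\]
for all $n$. The same holds for $D_n(-\,\cdot)$.
\end{lem}

\begin{proof}
By \eqref{Dbounds} we may assume that $n$ is large. Put
\[
\eta=\frac\alpha{4d},\qquad m=n-\lfloor\eta n\rfloor,\qquad \Lambda=b^{n-m}\sim R^\eta,\qquad \varepsilon_0=\frac{\eta(d-\alpha)}4 .
\]
The autocorrelation $\Gamma(z)=\int D_n(x+z)D_n(x)\,dx$ is the same for $D_n$ and its reflection. We have
\[
\Gamma=\frac1{N^2}\sum_{w,w'}U_{w,w'},\qquad U_{w,w'}(z)=\int Y_w(x+z)Y_{w'}(x)\,dx .
\]
The terms with $w=w'$ have total $L^1$ norm at most $4/N$. Let $\Gamma'$ be the sum of the other terms. Here $|U_{w,w'}|\lesssim R^d$, and $U_{w,w'}(z)=0$ unless $(w,w')$ belongs to
\[
\mathcal E(z)=\{(w,w'):\ w\ne w',\ |y(w)-y(w')-z|_\infty\le2/R\}.
\]
By separation, each word occurs in $O(1)$ of these pairs. Hence $\#\mathcal E(z)\lesssim N$.

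Below, an event is called \emph{likely} if it fails with probability $O(e^{-C_1n})$, where $C_1$ is a large fixed constant. The set $\mathcal E(z)$ is $\mathcal F_{n-1}$-measurable, and for $w\ne w'$ the term $U_{w,w'}(z)$ has conditional mean zero. So Lemma~\ref{pairs}, applied conditionally on $\mathcal F_{n-1}$, shows that for each fixed $z$ it is likely that
\begin{equation}\label{Gam}
|\Gamma'(z)|\lesssim N^{-2}R^d\sqrt{n\,\#\mathcal E(z)} .
\end{equation}

We next improve the bound on $\#\mathcal E(z)$ when $|z|_\infty>7b^{-m}$. For $v,v'\in\mathcal T_m$, let $Q_{v,v'}$ be the number of pairs in $\mathcal E(z)$ with prefixes $v,v'$. If $w|_m=v$, then
\[
y(w)=y(v)+b^{-m}\omega_v+r(w),\qquad |r(w)|_\infty\le2b^{-m},
\]
and neither $y(v)$ nor $r(w)$ involves the translations of level $m$. Thus $Q_{v,v'}=0$ unless $|y(v)-y(v')-z|_\infty\le7b^{-m}$. This condition forces $v\ne v'$, and each $v$ occurs in $O(1)$ pairs that satisfy it.

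Condition on all translations except those of level $m$. Then $Q_{v,v'}$ is a function of $(\omega_v,\omega_{v'})$, and $Q_{v,v'}\lesssim N/N_m\sim\Lambda^\alpha$ by separation. A given pair of descendants of $v,v'$ belongs to $\mathcal E(z)$ only if $\omega_v-\omega_{v'}$ lies in a given cube of side $4/\Lambda$. This has probability $O(\Lambda^{-d})$, so the conditional mean of $Q_{v,v'}$ is $O(\Lambda^{2\alpha-d})$. By Lemma~\ref{pairs}, it is likely that
\begin{equation}\label{count}
\#\mathcal E(z)\lesssim N_m\Lambda^{2\alpha-d}+\Lambda^\alpha\sqrt{nN_m}\lesssim N\Lambda^{\alpha-d}.
\end{equation}
In the last step we used $(1-\eta)\alpha/2>\eta(d-\alpha)$.

The function $\Gamma'$ is supported in a fixed cube and is $O(R^{d+1})$-Lipschitz. Apply \eqref{Gam} and \eqref{count} on an $R^{-2d-1}$-net of that cube. If $C_1$ is large, the Borel--Cantelli lemma gives, almost surely and for all large $n$,
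\[
|\Gamma'(z)|\lesssim
\begin{cases}
\sqrt n\,R^{d-3\alpha/2}&\text{for all }z,\\
R^{d-3\alpha/2-\varepsilon_0}&\text{if }|z|_\infty>8b^{-m}.
\end{cases}
\]
Since $\Lambda^d\le R^{\alpha/4}$, the integral of $|\Gamma'|$ over $\{|z|_\infty\le8b^{-m}\}$ is at most a constant times $\Lambda^d\sqrt n\,R^{-3\alpha/2}\lesssim R^{-\alpha}$. Therefore $\Gamma=\Gamma_0+\Gamma_1$, with
\[
\|\Gamma_0\|_1\lesssim R^{-\alpha},\qquad \|\Gamma_1\|_\infty\lesssim R^{d-3\alpha/2-\varepsilon_0}.
\]
It follows that
\[
\|D_n*\one_E\|_2^2=\iint_{E\times E}\Gamma(x-x')\,dx\,dx'\lesssim R^{-\alpha}|E|\big(1+R^{d-\alpha/2-\varepsilon_0}|E|\big),
\]
which proves the lemma.
\end{proof}

\subsection{The estimate at one level}
Fix a realization for which Lemmas~\ref{fourier} and \ref{small} hold.

\begin{lem}\label{level}
For $1<p<2$, we have $\|D_n\|_{p\to p'}\lesssim_pR^{-\sigma(p)}$.
\end{lem}

\begin{proof}
Let $\theta=2/p-1\in(0,1)$. For sets $E,F$ put
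\[
I=|\langle D_n*\one_E,\one_F\rangle|,\qquad h=(|E||F|)^{1/2},\qquad h_0=R^{\alpha/2-d}.
\]
We claim that
\begin{equation}\label{rwt}
I\lesssim_\theta R^{-\alpha/2}h\,(h/h_0)^\theta=R^{-\sigma(p)}|E|^{1/p}|F|^{1/p}.
\end{equation}
There are three cases.
\begin{itemize}
\item If $h\le h_0$, then \eqref{Dbounds} gives $I\lesssim R^{d-\alpha}h^2=R^{-\alpha/2}h\,(h/h_0)$.
\item If $h_0<h\le R^{\varepsilon_0}h_0$, then one of $E,F$ has measure at most $R^{\varepsilon_0}h_0$. Lemma~\ref{small} and the Cauchy--Schwarz inequality give $I\lesssim R^{-\alpha/2}h$.
\item If $h>R^{\varepsilon_0}h_0$, then \eqref{Dbounds} and Plancherel's theorem give $I\lesssim\sqrt n\,R^{-\alpha/2}h$, and $\sqrt n\lesssim_\theta R^{\varepsilon_0\theta}\le(h/h_0)^\theta$.
\end{itemize}
This proves \eqref{rwt} for every $p\in(1,2)$. Since $\sigma$ is affine in $1/p$ and $p<p'$, Marcinkiewicz interpolation between two such exponents gives the strong type bound.
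\end{proof}

\subsection{Completion of the proof of Proposition \ref{dyadic}}
The case $j=0$ follows from Young's inequality. Let $j\ge1$, $\lambda=2^j$, and
\[
K_n=\psi_j^\vee*\nu_n*\tau_n .
\]
By \eqref{tele}, $\psi_j^\vee*\mu=\psi_j^\vee*\tau_0+\sum_nK_n$. The first term decays rapidly in $\lambda$ in every $L^r$ norm. Note that $\nu_n*\tau_n$ is the convolution of $D_n*\varphi_{n+2}$ with a probability measure.

If $b^n\le\lambda$, then $\|\psi_j^\vee*\varphi_{n+2}\|_1\lesssim_A(b^n/\lambda)^A$. By Lemma~\ref{level},
\[
\|K_n\|_{p\to p'}\lesssim_A(b^n/\lambda)^Ab^{-n\sigma(p)} .
\]
For large $A$, the sum over these $n$ is $O(\lambda^{-\sigma(p)})$.

If $b^n>\lambda$, then $\nu_n*\tau_n=\mu_n*\tau_n-\mu_{n-1}*\tau_{n-1}$ is a difference of two measures that satisfy the $\alpha$-Frostman bound at all scales $\rho\ge1/\lambda$, by Corollary~\ref{reg}. Hence
\[
\|K_n\|_{1\to\infty}\lesssim\lambda^{d-\alpha}=\lambda^{-\sigma(1)} .
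\]
Choose $r\in(p,2)$ with $\sigma(r)>0$. Lemma~\ref{level} gives $\|K_n\|_{r\to r'}\lesssim b^{-n\sigma(r)}$. Write $1/p=(1-t)+t/r$ with $0<t<1$. By the Riesz--Thorin theorem,
\[
\|K_n\|_{p\to p'}\lesssim\lambda^{-\sigma(p)}(\lambda/b^n)^{t\sigma(r)} .
\]
The sum over these $n$ is again $O(\lambda^{-\sigma(p)})$. This proves Proposition~\ref{dyadic}. \qed

\end{document}
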